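\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Y}{\mathbf{Y}}

\newtheorem{thm}{Theorem}[section]
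\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of the free energy expansion\\ for the Coulomb gas on a Jordan arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Courteaut, Johansson and Viklund showed that the normalized partition function of a Coulomb gas on an analytic Jordan arc $\gamma$, at inverse temperature $\beta>0$, satisfies
\[
\lim_{n\to\infty}\log\frac{\bar Z_n^\beta(\gamma)}{\bar Z_n^\beta([-1,1])}
=\frac1{24}J^A(\gamma)+\frac18\Big(\sqrt{\tfrac\beta2}-\sqrt{\tfrac2\beta}\Big)^2J^F(\gamma),
\]
where $J^A$ is built from the Loewner energy and $J^F$ is the Fekete energy. We give a short, self-contained proof, which applies to all $C^8$ arcs and also yields their limit theorem for linear statistics.

The probabilistic part consists of one energy estimate and one integration by parts. The geometric part is a formula for the Fredholm determinant of the arc-Grunsky operator in an arbitrary parametrization. We prove it by shrinking the arc to a point.
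\end{abstract}

\tableofcontents

\section{Introduction}

Put $n$ equal charges on a Jordan arc $\gamma$ from $-1$ to $1$, and let them repel through the logarithmic potential at inverse temperature $\beta>0$. The \emph{partition function} of this gas is
\begin{equation}\label{Zn}
Z_n^\beta(\gamma)=\frac1{n!}\int_{\gamma^n}\prod_{i<j}|\zeta_i-\zeta_j|^\beta\prod_j|\d\zeta_j|,
\end{equation}
and $\E^\beta_{n,\gamma}$ denotes expectation with respect to the normalized integrand. Courteaut, Johansson and Viklund \cite{CJV} determined the \emph{free energy} $\log Z_n^\beta(\gamma)$ up to $o(1)$ and expressed its constant term through the conformal geometry of $\gamma$. The purpose of this paper is to prove their theorem more simply. No result of \cite{CJV} is assumed.

\subsection{Main results}

\subsubsection*{Set-up and the case $\beta=2$}

Write $I=[-1,1]$. An arc is of class $C^m$, or analytic, if it has an injective parametrization $z:I\to\C$ of that class with $z'\ne0$ on all of $I$. We always take $z(\pm1)=\pm1$. Let $\nu$ be the arcsine law on $I$ and $\nu_e$ the equilibrium measure of $\gamma$. The \emph{equilibrium parametrization} $z_e:I\to\gamma$ is the one that carries $\nu$ to $\nu_e$. Define two functions on $\gamma$ by
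\[
d(z_e(x))=-\log|z_e'(x)|,\qquad m(z_e(x))=-\frac12\log\Big|\frac{1-z_e(x)^2}{1-x^2}\Big|,
\]
and three constants by
\[
c=\frac\beta2-1,\qquad \lambda=\log(2\capa(\gamma)),\qquad d_0=2\int_\gamma d\;\d\nu_e .
\]
By a change of variables, $d_0/2$ is the entropy of $\nu$ minus that of $\nu_e$, both relative to arc length. The normalized partition function is
\[
\bar Z_n^\beta(\gamma)=Z_n^\beta(\gamma)\,e^{-\beta\lambda n^2/2-cd_0n/2}.
\]
For $\gamma=I$ it is a Selberg integral, whose value we shall not need.

The preimage of $\gamma$ under $w\mapsto(w+1/w)/2$ is a Jordan curve $\eta$, the \emph{opened curve}. This map takes the exterior $D^*$ of $\eta$ conformally onto $\C\smallsetminus\gamma$, and $w\mapsto1/w$ exchanges $D^*$ with the interior $D$. Let $f:\D\to D$ and $g:\D^*\to D^*$ be the conformal maps fixing $0$ and $\infty$ with positive derivative there, and let $h=g^{-1}$. Note that $g'(\infty)=e^\lambda$. With $\cD_U(u)=\frac1\pi\int_U|\nabla u|^2$, the \emph{Loewner energy} \cite{TT,Wan} of $\eta$ is
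\[
I^L(\eta)=\cD_\D(\log|f'|)+\cD_{\D^*}(\log|g'|)+4\log|f'(0)/g'(\infty)|,
\]
and, following \cite{CJV}, we put
\[
J^A(\gamma)=\tfrac12I^L(\eta)-3\log|h'(1)h'(-1)|.
\]

\begin{thm}\label{thm:two}
For every $C^8$ Jordan arc $\gamma$ from $-1$ to $1$,
\[
\lim_{n\to\infty}\log\frac{\bar Z_n^2(\gamma)}{\bar Z_n^2(I)}=\frac1{24}J^A(\gamma).
\]
\end{thm}

\subsubsection*{General $\beta$ and linear statistics}

For a function $u$ on $\gamma$, let $\cD(u)$ be $\cD_{\C\smallsetminus\gamma}$ of its bounded harmonic extension, and let $\cD(u,v)$ be the associated bilinear form. The \emph{Fekete energy} of $\gamma$ is
\[
J^F(\gamma)=\cD(d-m)+3\log|h'(1)h'(-1)|-2(d_0+\lambda).
\]
The main theorem, which contains Theorem~\ref{thm:two}, reads as follows.

\begin{thm}\label{thm:main}
For every $\beta>0$ and every $C^8$ Jordan arc $\gamma$ from $-1$ to $1$,
\[
\lim_{n\to\infty}\log\frac{\bar Z_n^\beta(\gamma)}{\bar Z_n^\beta(I)}
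=\frac1{24}J^A(\gamma)+\frac18\Big(\sqrt{\tfrac\beta2}-\sqrt{\tfrac2\beta}\Big)^2J^F(\gamma).
\]
\end{thm}

The same argument gives the fluctuations of the gas. Set
\[
M[u]=\cD(d-m,u)+u(1)+u(-1)-2\int u\,\d\nu_e .
\]

\begin{thm}\label{thm:clt}
For $\beta$ and $\gamma$ as above and every real $u\in C^3(\gamma)$,
\[
\lim_{n\to\infty}\E^\beta_{n,\gamma}\Big[\exp\Big(\sum_ju(\zeta_j)-n\int u\,\d\nu_e\Big)\Big]
=\exp\Big(\frac1{4\beta}\cD(u)+\frac c{2\beta}M[u]\Big).
\]
\end{thm}

These are Theorems 1.1--1.3 of \cite{CJV}. There the first two are proved for analytic arcs, and the third for $\gamma\in C^{19+\alpha}$ and $u\in C^{4+\alpha}$. Theorem~\ref{thm:clt} extends to complex $u=u_1+\i u_2$ by Vitali's theorem, applied to $u_1+su_2$ with $s\in\C$.

\subsection{The arc-Grunsky operator}

Let $T_k$ be the Chebyshev polynomials. Given a parametrization $z$ of $\gamma$, expand
\begin{equation}\label{G}
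G(x,y):=\log\Big|\frac{z(x)-z(y)}{x-y}\Big|=-2\sum_{k,l\ge0}a_{kl}T_k(x)T_l(y),
\end{equation}
and let $B$ be the real symmetric operator on $\ell^2$ with entries $b_{kl}=\sqrt{kl}\,a_{kl}$, $k,l\ge1$. For $z=z_e$ this is the \emph{arc-Grunsky operator} of \cite{CJV}. It pays to allow other parametrizations. The precise class, which we call \emph{admissible}, is defined in Section~\ref{sec:lifts}. It contains all $C^7$ parametrizations, as well as the equilibrium parametrization of every $C^8$ arc.

\begin{thm}\label{thm:det}
For every admissible parametrization $z$,
\begin{equation}\label{det}
-24\log\det(1+B)=I^L(\eta)+3\log|z'(1)z'(-1)|.
\end{equation}
In particular, $-12\log\det(1+B)=J^A(\gamma)$ when $z=z_e$.
\end{thm}

The last assertion is the determinant identity of \cite{CJV}. The general form \eqref{det} is easier to prove, because the arc can be deformed without keeping track of its equilibrium parametrization.

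\subsection{Example: a reparametrized interval}

If $\gamma=I$, then $\eta$ is the unit circle and only the endpoint term survives in \eqref{det}. For $z(x)=x+\epsilon(x^3-x)$ with $\epsilon$ small and real, the theorem gives $\log\det(1+B)=-\frac14\log(1+2\epsilon)$. This can be checked to first order by hand: $G=\epsilon(x^2+xy+y^2-1)+O(\epsilon^2)$, so the only entry of $B$ of order $\epsilon$ is $b_{11}=-\epsilon/2+O(\epsilon^2)$.

\subsection{Discussion}

The gas on a closed curve was studied in \cite{Joh88,Joh22,WZ,CJ}, and recently with an external potential in \cite{JW}. For arcs the closest work is \cite{CJV}, and we owe it the general plan. We take from it the use of $z_e$ and $B$, the interpolation from $0$ to $B$ along $sB$, and the expression of $J^F$ in Chebyshev coefficients. The link between $1+B$, logarithmic energy and Dirichlet integrals is also from \cite{CJV}, as is the idea of differentiating $\log\det(1+B)$ and meeting a two-point Schwarzian. The opening of an arc goes back to Widom \cite{Wid}. The proof below departs from \cite{CJV} in two places.

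On the probabilistic side, \cite{CJV} transports the particles by the solution of an integral equation and controls the errors through estimates on their distance from approximate Fekete points. We use no transport and no information on individual particles. An energy bound of the sharp order $n$ shows that the quadratic term in the loop equation is bounded in every $L^p$, and this gives all moment bounds in one step. The tools themselves are familiar. Loop equations for $\beta$-ensembles are used in \cite{Joh98,BG}, and for moments in \cite{BMP}. With analytic many-body interactions they give expansions to all orders \cite{BGK}, by a longer bootstrap. Smoothing the logarithm to get an a priori bound is also standard; see, for example, \cite{MMS}.

On the geometric side, \cite{CJV} embeds the arc in a holomorphic motion and matches variations for the interior and exterior maps, including curvature terms. We use an explicit deformation and a single conformal map. In the coordinate $\log w$ the opened curve is symmetric about the origin, and the unwanted integrals vanish because their integrands are odd. Lemma~\ref{lem:varL} is a special case of the known first variation of the Loewner energy \cite{TT,SW}, but we prove it directly.

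Beyond elementary analysis, we use only classical facts on logarithmic potentials and on the boundary regularity of conformal maps. They are stated where they are needed.

\section{Preliminaries}

\subsection{Lifts}\label{sec:lifts}

A \emph{lift} is an odd $C^7$ function $W:\R\to\C$ such that $W(\theta+2\pi)=W(\theta)+2\pi\i$, $W'\ne0$, and $e^W$ is injective on $\R/2\pi\Z$. The formula
\begin{equation}\label{lift}
z(\cos\theta)=\cosh W(\theta)
\end{equation}
then parametrizes a Jordan arc from $-1$ to $1$, whose opened curve is traced positively by $e^W$. Parametrizations of this form are called \emph{admissible}. Differentiating \eqref{lift} and letting $\theta\to0,\pi$ gives
\begin{equation}\label{ends}
|z'(1)|=|W'(0)|^2,\qquad |z'(-1)|=|W'(\pi)|^2 .
\end{equation}
If $W$ is analytic then so is $z$, since $\cosh W$ is even and $2\pi$-periodic.

Conversely, a $C^m$ parametrization $z$ with $m\ge7$ has a $C^m$ lift. Indeed, $Q(x)=(z(x)^2-1)/(x^2-1)$ is $C^{m-1}$ and has no zeros. The function
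\[
w(\theta)=z(\cos\theta)+\i\sin\theta\,\sqrt{Q(\cos\theta)}
\]
satisfies $w(\theta)w(-\theta)=1$ and traces $\eta$ once, positively for one of the two choices of the root. Its logarithm $W$, with $W(0)=0$, satisfies \eqref{lift} and $W'=\i\,(z'/\sqrt Q)(\cos\theta)$.

\subsection{The exterior map}\label{sec:ext}

Fix a lift $W$. Let $\Omega=\{\omega:e^\omega\in D^*\}$, and let $\Gamma=W([-\pi,\pi])$ be one period of its boundary. On $\Omega$ define
\[
H(\omega)=\log h(e^\omega),\qquad \Phi=\log H',
\]
with the branches for which $H(\omega)-\omega\to-\lambda$ and $\Phi(\omega)\to0$ as $\Re\omega\to\infty$. On the boundary,
\begin{equation}\label{phi}
H(W(\theta))=\i\phi(\theta)
\end{equation}
with $\phi$ real and increasing, and $\d\phi/2\pi$ is harmonic measure from $\infty$.

We use the following classical facts. If $W$ is $C^m$, then $H$ is $C^{m-1}$ up to the boundary with $H'\ne0$ (the Kellogg--Warschawski theorem \cite[Section 3.3]{Pom}). If $W$ is analytic, $H$ extends across the boundary by reflection. Moreover, $\phi\in C^{m-1}$ depends continuously on $W\in C^m$, and if $W_t(\theta)$ is $C^\infty$ in $(t,\theta)$, then $H_t(\omega)$ is $C^\infty$ in $(t,\omega)$ up to the boundary. The statements on dependence are Schauder theory \cite[Chapter 6]{GT}. The function $\log|w/h(w)|$ solves the Dirichlet problem in $D^*\cup\{\infty\}$ with data $\log|w|$. After pulling back to a fixed domain, this is an invertible elliptic problem whose coefficients and data depend smoothly on the curve.

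Call $F$ \emph{regular} if it is a function of $e^\omega$ that is holomorphic in $D^*\cup\{\infty\}$ and $C^1$ up to $\eta$. Examples are $H-\omega$, $H'$, $\Phi$ and $\Phi'$. For regular $F$, the theorems of Cauchy and Green give
\begin{equation}\label{green}
\int_\Gamma F\,\d\omega=2\pi\i F(\infty),\qquad
\cD_\Omega(\Re F)=-\frac1\pi\int_\Gamma\Re F\;\d\Im F,
\end{equation}
where $\cD_\Omega$ is taken over one period of $\Omega$.

\begin{lemma}\label{lem:IL}
We have $I^L(\eta)=2\cD_\Omega(\Re\Phi)-4\lambda$.
\end{lemma}

\begin{proof}
By symmetry $f(s)=1/g(1/s)$, so $f'(0)/g'(\infty)=e^{-2\lambda}$. Put $b=\Re(\omega-H)$. At the point $s=e^{H(\omega)}$,
\[
\log|g'(s)|=b-\Re\Phi,\qquad \log|f'(1/s)|=-b-\Re\Phi .
\]
Conformal invariance and the parallelogram law give $I^L(\eta)=2\cD_\Omega(\Re\Phi)+2\cD_\Omega(b)-8\lambda$. Since $\Re W\,\Im W'$ is odd, \eqref{green} and the mean value property give
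\[
\cD_\Omega(b)=-\frac1\pi\int_{-\pi}^\pi\Re W\,(\Im W'-\phi')\,\d\theta
=\frac1\pi\int_{-\pi}^{\pi}\Re W\,\d\phi=2b(\infty)=2\lambda.\qedhere
\]
\end{proof}

\subsection{Equilibrium parametrization}

Let $\gamma$ be a $C^8$ arc, with a $C^8$ parametrization $z$ and lift $W$. Since $\nu_e$ is harmonic measure from $\infty$,
\[
\nu_e\big(z([\cos\theta,1])\big)=\frac{\chi(\theta)}\pi\quad(0\le\theta\le\pi),\qquad
\chi(\theta):=\frac{\phi(\theta)-\phi(-\theta)}2 .
\]
The map $\chi$ is an odd $C^7$ diffeomorphism commuting with translation by $2\pi$. Hence $W_e=W\circ\chi^{-1}$ is a lift of $z_e$, and $z_e$ is admissible. For this lift $\phi(\theta)-\phi(-\theta)=2\theta$, so $\phi'(0)=\phi'(\pi)=1$. By \eqref{phi} this says $|h'(1)W_e'(0)|=|h'(-1)W_e'(\pi)|=1$, and \eqref{ends} gives
\begin{equation}\label{zeends}
|z_e'(\pm1)|=|h'(\pm1)|^{-2}.
\end{equation}
Thus the second assertion of Theorem~\ref{thm:det} follows from the first.

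\section{Basic properties of the arc-Grunsky operator}

Let $z$ be admissible, with lift $W$. The identity $(w+1/w)-(w'+1/w')=(w-w')(w-1/w')/w$ gives
\[
G(\cos\theta,\cos\theta')=\kappa(\theta,\theta')+\kappa(\theta,-\theta')-\Re W(\theta),\qquad
\kappa(\theta,\theta')=\log\Big|\frac{e^{W(\theta)}-e^{W(\theta')}}{e^{\i\theta}-e^{\i\theta'}}\Big| .
\]
So $G$ is a $C^6$ function of $(\theta,\theta')$, and \eqref{G} is its Fourier series. By Cauchy--Schwarz and Parseval,
\begin{equation}\label{decay}
\sum_{k,l\ge1}k^2l^2|a_{kl}|\le C\|G\|_{C^6(\T^2)}<\infty .
\end{equation}
In particular $B$ is trace class, and it depends continuously on $W\in C^7$ in trace norm.

For a function $u$ on $\gamma$ we write $u\circ z=u_0/2+\sum_{k\ge1}u_kT_k$ and $\bu=(\sqrt k\,u_k)_{k\ge1}$. If $u(z(\cos\theta))$ is $C^3$, then $\sum k^2|u_k|<\infty$.

\begin{lemma}\label{lem:dir}
There is $\delta>0$ such that $1+B\ge\delta$. If $u$ is real and $\sum k|u_k|<\infty$, then $\bu^t(1+B)^{-1}\bu=\cD(u)$.
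\end{lemma}

\begin{proof}
Let $\y$ be a real sequence with $\sum\sqrt k|y_k|<\infty$, and let $\sigma$ be the image under $z$ of $(\sum_{k\ge1}\sqrt k\,y_kT_k)\,\d\nu$. This measure has total mass zero and a bounded density in $\theta$. Its potential $U(\zeta)=-\int\log|\zeta-\zeta'|\,\d\sigma(\zeta')$ is therefore continuous on the sphere, harmonic off $\gamma$, and satisfies the classical energy identity $\int_\C|\nabla U|^2=2\pi\int U\d\sigma$; see \cite[Chapter I]{Lan}. From \eqref{G} and $\int\log|x-y|\,T_k(y)\,\d\nu(y)=-T_k(x)/k$ we read off that the coefficient vector of $U|_\gamma$ is $(1+B)\y$. Hence
\begin{equation}\label{energy}
\cD(U)=2\int U\d\sigma=\y^t(1+B)\y,
\end{equation}
which is positive unless $\y=0$.

By \eqref{decay}, $B$ maps $\ell^2$ into the class of sequences just considered. So \eqref{energy} applies to every eigenvector with nonzero eigenvalue, and all eigenvalues exceed $-1$. As $B$ is compact, the first claim follows. For the second, apply \eqref{energy} to $\y=(1+B)^{-1}\bu=\bu-B\y$. For this $\y$, the difference $U-u$ is constant on $\gamma$.
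\end{proof}

Now take $z=z_e$ for a $C^8$ arc. Frostman's theorem says that $\int\log|\zeta-\zeta'|\,\d\nu_e(\zeta')=\log\capa(\gamma)$ on $\gamma$, and likewise on $I$, which has capacity $1/2$. So $\int G(x,y)\,\d\nu(y)=\lambda$ for all $x$, that is,
\begin{equation}\label{Ge}
G(x,y)=\lambda-2\sum_{k,l\ge1}a_{kl}T_k(x)T_l(y).
\end{equation}
Let $\f=\big((1+(-1)^k)/\sqrt k\big)_{k\ge1}$, so that
\begin{equation}\label{uf}
\bu^t\f=u(1)+u(-1)-u_0 .
\end{equation}
The functions $d(z_e(x))=-G(x,x)$ and $m(z_e(x))=-\frac12(G(x,1)+G(x,-1))$ are $C^6$ in $\theta$. By \eqref{Ge}, $\m=B\f$ and $m_0=-2\lambda$. By \eqref{zeends}, $d(\pm1)=2m(\pm1)=2\log|h'(\pm1)|$. With \eqref{uf} this gives
\begin{equation}\label{JF}
J^F(\gamma)=\cD(d-m)+2\bd^t\f-\m^t\f,\qquad M[u]=\cD(d-m,u)+\bu^t\f .
\end{equation}

\section{Variational formulas and proof of Theorem~\ref{thm:det}}

Suppose first that $z$ is analytic. Shrink the arc to the point $z(0)$ and rescale:
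\[
z_t(x)=\frac{2z(tx)-z(t)-z(-t)}{z(t)-z(-t)}\quad(0<t\le1),\qquad z_0(x)=x .
\]
These are parametrizations of arcs $\gamma_t$ from $-1$ to $1$, with $z_1=z$. They are jointly analytic on $[0,1]\times I$, so their lifts $W_t$ are jointly analytic as well. Both sides of \eqref{det} vanish at $t=0$, and we shall compare their derivatives. We drop the index $t$ and write a dot for $\partial_t$.

The velocity field $V=\dot z\circ z^{-1}$ is holomorphic near $\gamma$, with $V(\pm1)=0$. Therefore
\[
v(\omega)=\frac{V(\cosh\omega)}{\sinh\omega}
\]
is odd, $2\pi\i$-periodic and holomorphic near $\partial\Omega$, and $\dot W=v(W)$. The Schwarzian derivative is denoted by $S$. Thus $SH=\Phi''-\frac12\Phi'^2$.

\subsection{Variation of the Loewner energy}

\begin{lemma}\label{lem:varL}
We have
\[
\frac{\d}{\d t}I^L(\eta)=\frac4\pi\Im\int_\Gamma v\,\big(SH-\tfrac12H'^2\big)\,\d\omega .
\]
\end{lemma}

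\begin{proof}
We differentiate the two terms in Lemma~\ref{lem:IL}. By \eqref{phi}, $\dot H+vH'=\i\dot\phi$ on $\Gamma$. Multiply by $H'\d\omega=\i\,\d\phi$ and integrate. The right side gives a real number, and $\dot HH'$ is regular with value $-\dot\lambda$ at infinity. Hence
\begin{equation}\label{had}
\Im\int_\Gamma vH'^2\,\d\omega=2\pi\dot\lambda .
\end{equation}

Next write $N(\theta)=\Phi(W(\theta))=N_1+\i N_2$. All integrals in $\theta$ are over one period. By \eqref{green} and an integration by parts,
\begin{equation}\label{Ddot}
-\pi\frac{\d}{\d t}\cD_\Omega(\Re\Phi)=\int(\dot N_1N_2'-\dot N_2N_1')\,\d\theta
=\Im\int\dot NN'\,\d\theta-2\int\dot N_2N_1'\,\d\theta .
\end{equation}
Since $\dot\Phi\Phi'$ is regular and vanishes at infinity,
\[
\int\dot NN'\,\d\theta=\int_\Gamma(\dot\Phi+v\Phi')\Phi'\,\d\omega=\int_\Gamma v\Phi'^2\,\d\omega .
\]
By \eqref{phi}, $N_2=-\arg(W'/\i)$. So $N_2$ is even in $\theta$, and $\dot N_2=-\Im v'(W)$. The function $N_2'\Re v'(W)$ is odd and has integral zero, whence
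\[
-\int\dot N_2N_1'\,\d\theta=\Im\int v'(W)N'\,\d\theta=\Im\int_\Gamma v'\Phi'\,\d\omega=-\Im\int_\Gamma v\Phi''\,\d\omega .
\]
Thus \eqref{Ddot} equals $-2\Im\int_\Gamma v\,SH\,\d\omega$. Together with \eqref{had} and Lemma~\ref{lem:IL}, this is the claim.
\end{proof}

\subsection{Variation of the determinant}

Let $\psi:\C\smallsetminus\gamma\to\D^*$ be the conformal map given by $\psi(\cosh\omega)=e^{H(\omega)}$.

\begin{lemma}\label{lem:vardet}
For a positively oriented contour closely surrounding $\gamma$,
\[
-24\frac{\d}{\d t}\log\det(1+B)=\frac4\pi\Im\oint V\,S\psi\,\d\zeta .
\]
\end{lemma}

\begin{proof}
The kernel $K(\zeta_1,\zeta_2)=(V(\zeta_1)-V(\zeta_2))/(\zeta_1-\zeta_2)$ is symmetric and holomorphic near $\gamma\times\gamma$, and $\dot G(x,y)=\Re K(z(x),z(y))$. Put $e_k=T_k\circ z^{-1}$. By Lemma~\ref{lem:dir}, and because $\cD$ ignores constants,
\[
\frac{\d}{\d t}\log\det(1+B)=\Tr\big((1+B)^{-1}\dot B\big)=\sum_{k,l\ge0}\dot a_{kl}\,\cD(e_k,e_l).
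\]
Let hats denote Fourier coefficients on $\T$ after composition with $\psi^{-1}$. Then $\cD(e_k,e_l)=2\sum_{j\in\Z}|j|\,\hat e_k(j)\hat e_l(-j)$, while $-2\sum\dot a_{kl}\,e_k\otimes e_l=\Re K$. The sums may be exchanged, since $\dot a_{kl}$ decays exponentially and $\cD(e_k)\le k/\delta$. We obtain
\begin{align*}
\frac{\d}{\d t}\log\det(1+B)&=-2\Re\sum_{j\ge1}j\hat K(j,-j)\\
&=-2\Re\frac1{(2\pi\i)^2}\oint\!\!\oint K(\zeta_1,\zeta_2)\frac{\psi'(\zeta_1)\psi'(\zeta_2)}{(\psi(\zeta_1)-\psi(\zeta_2))^2}\,\d\zeta_2\,\d\zeta_1 .
\end{align*}
Here the contours are level curves of $|\psi|$ close to $\gamma$, the one for $\zeta_1$ being the outer one. The last step uses $(s_1-s_2)^{-2}=\sum_{j\ge1}js_2^{j-1}s_1^{-j-1}$ for $|s_2|<|s_1|$.

Write the last fraction in the integrand as $(\zeta_1-\zeta_2)^{-2}+S(\zeta_1,\zeta_2)$. The function $S(\zeta_1,\zeta_2)$ is holomorphic on $(\C\smallsetminus\gamma)^2$, is $O(|\zeta_i|^{-2})$ at infinity in each variable, and equals $\frac16S\psi$ on the diagonal. The integrand splits into three terms:
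\[
\frac{K}{(\zeta_1-\zeta_2)^2}-\frac{V(\zeta_2)S(\zeta_1,\zeta_2)}{\zeta_1-\zeta_2}+\frac{V(\zeta_1)S(\zeta_1,\zeta_2)}{\zeta_1-\zeta_2}.
\]
The first is holomorphic in $\zeta_2$ inside the inner contour, so it contributes nothing. Neither does the second, as we see by sending the outer contour to infinity. In the third, Cauchy's formula for the exterior of the inner contour evaluates the $\zeta_2$-integral as $2\pi\i\,V(\zeta_1)S\psi(\zeta_1)/6$. So the derivative equals $-\frac1{6\pi}\Im\oint VS\psi\,\d\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
With $\zeta=\cosh\omega$, the chain rule for the Schwarzian gives
\[
S\psi(\zeta)=\frac{SH(\omega)-\frac12H'(\omega)^2}{\sinh^2\omega}+\frac{\zeta^2+2}{2(\zeta^2-1)^2}.
\]
Insert this in Lemma~\ref{lem:vardet}. The first term produces the integral of Lemma~\ref{lem:varL}. The second, multiplied by $V$, has residue $\frac38V'(\pm1)$ at $\pm1$, and $\Re V'(\pm1)=\partial_t\log|z'(\pm1)|$. Hence
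\[
-24\frac{\d}{\d t}\log\det(1+B)=\frac{\d}{\d t}\Big(I^L(\eta)+3\log|z'(1)z'(-1)|\Big),
\]
which proves \eqref{det} for analytic $z$.

For a general lift, replace $W-\i\theta$ by its Fej\'er means. This gives odd analytic functions converging to $W$ in $C^7$, and they are eventually lifts. Both sides of \eqref{det} are continuous in $W\in C^7$. For the left side this was noted after \eqref{decay}. For the right side it follows from \eqref{ends}, Lemma~\ref{lem:IL}, \eqref{green} and the continuity of $\phi$, since $\Phi\circ W=\log(\i\phi'/W')$ and $2\pi\lambda=\int\Re W\,\d\phi$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:clt}}

\subsection{Set-up and statement}

For $x\in I^n$ write $x_j=\cos\theta_j$ with $\theta_j\in[0,\pi]$, and set
\[
X_k=\sum_jT_k(x_j),\qquad \Y=(X_k/\sqrt k)_{k\ge1}.
\]
Thus $X_0=n$ and $|X_k|\le n$. In this section $B=(\sqrt{kl}\,a_{kl})_{k,l\ge1}$ is any real symmetric matrix, and $\w=(\sqrt k\,w_k)_{k\ge1}$ any real vector, such that
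\begin{equation}\label{hyp}
\sum k^2l^2|a_{kl}|+\sum k^2|w_k|\le A,\qquad 1+B\ge\delta
\end{equation}
for some $A<\infty$ and $\delta\in(0,1]$. Define
\[
\Psi(\y)=\w^t\y-\beta\,\y^tB\y,\qquad
\cZ_n(B,\w)=\int_{I^n}e^{\Psi(\Y)}\prod_{i<j}|2(x_i-x_j)|^\beta\,\d x .
\]

\begin{prop}\label{prop:gas}
Assume \eqref{hyp} and let $\q=\w-cB\f$. Then
\[
\lim_{n\to\infty}\log\frac{\cZ_n(B,\w)}{\cZ_n(0,0)}
=-\frac12\log\det(1+B)+\frac1{4\beta}\q^t(1+B)^{-1}\q+\Psi\Big(\frac c{2\beta}\f\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:clt}, given Proposition~\ref{prop:gas}]
Let $B$ be the arc-Grunsky operator of $z_e$, and let $\w=\bu+c\bd$. Condition \eqref{hyp} holds by \eqref{decay} and Lemma~\ref{lem:dir}. The substitution $\zeta_j=z_e(x_j)$ multiplies the integrand of \eqref{Zn} for the interval by
\[
\exp\Big(\frac\beta2\sum_{i,j}G(x_i,x_j)+c\sum_jd(z_e(x_j))\Big).
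\]
By \eqref{Ge}, therefore,
\[
\frac{\bar Z_n^\beta(\gamma)}{\bar Z_n^\beta(I)}\;\E^\beta_{n,\gamma}\Big[e^{\sum_ju(\zeta_j)-n\int u\,\d\nu_e}\Big]=\frac{\cZ_n(B,\w)}{\cZ_n(0,0)} .
\]
Here $\q=\bu+c(\bd-\m)$. By Proposition~\ref{prop:gas}, Theorem~\ref{thm:det}, Lemma~\ref{lem:dir} and \eqref{JF}, the logarithm of this quantity tends to
\begin{multline*}
\frac{J^A(\gamma)}{24}+\frac1{4\beta}\cD\big(u+c(d-m)\big)+\frac c{2\beta}(\bu+c\bd)^t\f-\frac{c^2}{4\beta}\m^t\f\\
=\frac{J^A(\gamma)}{24}+\frac{c^2}{4\beta}J^F(\gamma)+\frac1{4\beta}\cD(u)+\frac c{2\beta}M[u].
\end{multline*}
Since $c^2/(4\beta)=\frac18(\sqrt{\beta/2}-\sqrt{2/\beta})^2$, the case $u=0$ is Theorem~\ref{thm:main}. Subtracting that case gives Theorem~\ref{thm:clt}.
\end{proof}

It remains to prove the proposition. Below, $\E$ and $\|\cdot\|_p$ refer to the probability measure whose density $P$ is the normalized integrand of $\cZ_n(B,\w)$. Constants $C$ depend only on $\beta$, $A$, $\delta$ and $p$.

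\subsection{An energy bound}

\begin{lemma}\label{lem:apriori}
Let $\Lambda=\sup_{k\ge1}X_k^2/k$. Then $\|\Lambda\|_p\le Cn$ for every $p<\infty$.
\end{lemma}

\begin{proof}
We first bound $\cZ_n$ from below. Let the $\theta_j$ be independent and uniform on the intervals $((j-1)\pi/n,j\pi/n)$, let $x_j'$ be an independent copy of $x_j$, and write $\E'$ for the expectation. Comparing Riemann sums with integrals gives $|X_k|\le\pi k$, so $|\Psi(\Y)|\le C$. The laws of the $x_j$ average to $\nu$, and $\iint\log|2(x-y)|\,\d\nu\,\d\nu=0$. Hence
\[
\E'\sum_{i\ne j}\log|2(x_i-x_j)|=-\sum_j\E'\log|2(x_j-x_j')|\ge n\log\frac n{2\pi}.
\]
Also $\E'\sum_j\log\sin\theta_j=-n\log2$. Restrict the integral to configurations with one angle in each interval. Jensen's inequality then gives
\begin{equation}\label{lower}
\cZ_n(B,\w)\ge n!\,(\pi/n)^n\,2^{-n}(n/2\pi)^{\beta n/2}e^{-C}\ge n^{\beta n/2}e^{-Cn}.
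\end{equation}

Next we bound the integrand from above. Put $\rho=e^{-1/n}$, $\tilde\Y=(\rho^{k/2}Y_k)_{k\ge1}$ and $\cE=\tilde\Y^t\tilde\Y$. We have $|2(x_i-x_j)|=\prod_\pm|1-e^{\i(\theta_i\pm\theta_j)}|$ and $|1-e^{\i a}|\le\rho^{-1/2}|1-\rho e^{\i a}|$, so
\[
\log|2(x_i-x_j)|\le\frac1n-2\sum_{k\ge1}\frac{\rho^k}kT_k(x_i)T_k(x_j).
\]
Summing over $i\ne j$ and using $2T_k^2=1+T_{2k}$,
\[
\sum_{i\ne j}\log|2(x_i-x_j)|\le n-2\cE+n\sum_{k\ge1}\frac{\rho^k}k+\sum_{k\ge1}\frac{\rho^kX_{2k}}k .
\]
Here $\sum\rho^k/k\le\log(n+1)$. In the last sum, the terms with $k\le n$ contribute at most $\sqrt{2n\cE}\le\delta\cE+Cn$, by Cauchy--Schwarz. The others contribute at most $\sum\rho^k\le n$. Furthermore, $|\w^t\Y|\le Cn$, and since $1-\rho^{(k+l)/2}\le(k+l)/2n$,
\[
-\Y^tB\Y\le-\tilde\Y^tB\tilde\Y+Cn\le(1-\delta)\cE+Cn .
\]
Altogether the integrand is at most $n^{\beta n/2}e^{Cn-\beta\delta\cE/2}$. With \eqref{lower} this gives $\E e^{\beta\delta\cE/2}\le e^{Cn}$, and hence $\|\cE\|_p\le Cn$. Finally, $X_k^2/k\le e\cE$ for $k\le n$, and $X_k^2/k\le n$ for $k>n$.
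\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{lem:moments}
For all $k$, $n$ and $p<\infty$ we have $\|Y_k\|_p\le Ck^{3/2}$. As $n\to\infty$, entry by entry,
\[
\E\Y\to\frac1{2\beta}(1+B)^{-1}(\w+c\f),\qquad \Cov(\Y)\to\frac1{2\beta}(1+B)^{-1}.
\]
\end{lemma}

Here $(1+B)^{-1}$ acts on sequences $\y$ with $y_k=O(k^{3/2})$ as $1-(1+B)^{-1}B$. This makes sense because $B$ maps such sequences into $\ell^2$, and it is the inverse of $1+B$ on them. It satisfies
\begin{equation}\label{inv}
\big|((1+B)^{-1}\y)_k\big|\le|y_k|+\delta^{-1}\sum_{j,l}|b_{jl}||y_l|,\qquad\text{where }\sum_{j,l}|b_{jl}|\,l^{3/2}\le A .
\end{equation}

\begin{proof}
\emph{The loop equation.} For $k\ge1$ let $v_k=\frac12(T_{k-1}-T_{k+1})$, so that $v_k(\cos\theta)=\sin\theta\sin k\theta$. Consider the vector field $L_k=\frac1n\sum_jv_k(x_j)\partial_{x_j}$. It acts by
\begin{equation}\label{LX}
L_kX_l=\frac ln\sum_j\sin k\theta_j\sin l\theta_j=\frac l{2n}\big(X_{|k-l|}-X_{k+l}\big)=:\frac l2\delta_{kl}+\epsilon_{kl}.
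\end{equation}
Integrate by parts in each region where the $x_j$ are ordered. There are no boundary terms, since $v_k(\pm1)=0$ and $P$ vanishes when two points meet. For every $F$ that is $C^1$ in the angles we get
\begin{equation}\label{ibp}
\E[L_kF]=\E[M_kF],\qquad M_k:=-\frac1n\sum_jv_k'(x_j)-L_k\log P .
\end{equation}
To compute $M_k$ we use the identity
\[
\frac{v_k(x)-v_k(y)}{x-y}=-T_k(x)-T_k(y)-2\sum_{j=1}^{k-1}T_j(x)T_{k-j}(y).
\]
It follows by multiplying by $x-y$, after which the sum telescopes because $2xT_j=T_{j+1}+T_{j-1}$. On the diagonal it reads $v_k'=-(k+1)T_k-\sum_{j=1}^{k-1}T_{|k-2j|}$. With $\Psi_l=w_l-2\beta\sum_ja_{lj}X_j$ we find
\begin{equation}\label{Mk}
M_k=\beta X_k+\frac\beta n\sum_{j=1}^{k-1}X_jX_{k-j}-\frac cn\Big((k+1)X_k+\sum_{j=1}^{k-1}X_{|k-2j|}\Big)-\sum_{l\ge1}\Psi_l\,L_kX_l .
\end{equation}
Collecting $\beta X_k$ and the terms in which $X_0=n$ appears, we can write
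\begin{equation}\label{split}
M_k=\frac{\sqrt k}2\,\xi_k+R_k,\qquad \boldsymbol\xi:=2\beta(1+B)\Y-\w-c\f,
\end{equation}
where
\[
R_k=\frac\beta n\sum_{j=1}^{k-1}X_jX_{k-j}-\frac cn\Big((k+1)X_k+\sum_{\substack{1\le j<k\\ j\ne k/2}}X_{|k-2j|}\Big)-\sum_{l\ge1}\Psi_l\,\epsilon_{kl}.
\]

\emph{Moment bounds.} By \eqref{LX}, $|L_kX_l|\le l$ and $|L_k^2X_l|\le l(k+l)/n$. Applying $L_k$ to \eqref{Mk}, and using these bounds, $|X_l|\le n$ and \eqref{hyp}, we get $|L_kM_k|\le Ck^2$ everywhere. For even $p$, the choice $F=M_k^{p-1}$ in \eqref{ibp} gives $\E M_k^p\le Ck^2\,\E M_k^{p-2}$. Hence $\|M_k\|_p\le Ck$.

For the remainder, we have $|X_j|\le\sqrt{j\Lambda}$ for $j\ge1$, and so
\begin{equation}\label{eps}
|\epsilon_{kl}|\le l\sqrt{(k+l)\Lambda}\,/n .
\end{equation}
It follows that $|R_k|\le Ck^2(\Lambda+\sqrt\Lambda)/n$, and Lemma~\ref{lem:apriori} gives $\|R_k\|_p\le Ck^2$. By \eqref{split}, $\|\xi_k\|_p\le Ck^{3/2}$. Solving for $\Y$ and using \eqref{inv}, we obtain $\|Y_k\|_p\le Ck^{3/2}$.

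\emph{Limits.} Fix $k$. We now know that $\|X_j\|_4\le Cj^2$. So the first two terms of $R_k$ are $O(1/n)$ in $L^2$, and $\sum_ll^2\|\Psi_l\|_4\le C$. By \eqref{eps} and Lemma~\ref{lem:apriori}, $\|\epsilon_{kl}\|_4\le Cl\sqrt{(k+l)/n}$. Hence $\|R_k\|_2\to0$. Taking $F=1$ and $F=Y_l$ in \eqref{ibp} therefore gives
\[
\E\xi_k\to0,\qquad \Cov(\xi_k,Y_l)\to\delta_{kl}.
\]
For fixed $l$ both sequences are $O(k^{3/2})$, uniformly in $n$. By \eqref{inv} and dominated convergence we may apply $(1+B)^{-1}$ to these limits, and the lemma follows.
\end{proof}

\subsection{Interpolation of the partition function}

\begin{proof}[Proof of Proposition~\ref{prop:gas}]
For $0\le s\le1$ the pair $(sB,s\w)$ satisfies \eqref{hyp} with the same constants. If $\E_s$ and $\Cov_s$ refer to this pair, then
\[
\frac{\d}{\d s}\log\cZ_n(sB,s\w)=\E_s\Psi(\Y)=\Psi(\E_s\Y)-\beta\sum_{k,l}b_{kl}\Cov_s(Y_k,Y_l).
\]
By Lemma~\ref{lem:moments} and \eqref{hyp}, the series on the right are dominated uniformly in $n$ and $s$. The limiting mean is
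\[
\frac1{2\beta}(1+sB)^{-1}(s\w+c\f)=\frac c{2\beta}\f+\y_s,\qquad \y_s:=\frac s{2\beta}(1+sB)^{-1}\q .
\]
So the derivative converges boundedly to
\begin{multline*}
\Psi\Big(\frac c{2\beta}\f\Big)+\q^t\y_s-\beta\,\y_s^tB\y_s-\frac12\Tr\big((1+sB)^{-1}B\big)\\
=\frac{\d}{\d s}\Big[s\,\Psi\Big(\frac c{2\beta}\f\Big)+\frac{s^2}{4\beta}\q^t(1+sB)^{-1}\q-\frac12\log\det(1+sB)\Big].
\end{multline*}
Integrating over $0\le s\le1$ completes the proof.
\end{proof}

\end{document}
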